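\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hn}{\mathbb H^{n+1}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Minkowski problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minkowski problem in $\Hn$ asks for a closed convex hypersurface whose Gauss curvature is a given positive function $K$ of its hyperbolic Gauss map. It is necessary that $K>1$ somewhere. For every $n\ge2$ we show that, if $1$ is a regular value of $K$, solutions can lose compactness only as a single, almost round sphere drifting to infinity. We prove a priori estimates under a non-degeneracy condition at the critical points where $K>1$, and existence under an index condition at these points. No symmetry, barrier or closeness to a constant is assumed, and $K-1$ may change sign. For even $K$ the last two conditions can be dropped.
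\end{abstract}
\maketitle

\section{Description of main results}

We study compactness and existence for the equation
\begin{equation}\label{1}
\kappa_1\cdots\kappa_n=K\circ G\quad\text{on }\Sigma .
\end{equation}
Here $n\ge 2$, and $\Sigma$ is an \emph{ovaloid} in $\Hn$, that is, the $C^2$ boundary of a compact convex body $\Omega$, with positive principal curvatures $\kappa_i$. The \emph{hyperbolic Gauss map} $G$ sends a point of $\Sigma$ to the endpoint of the ray issuing from it along the outer unit normal $N$. It is a diffeomorphism onto the sphere at infinity $\Sn$, on which the positive function $K$ is given. We refer to both $\Sigma$ and $\Omega$ as a solution. Comparison with a circumscribed sphere shows that a solution can exist only if $\max K>1$.

In Euclidean space \eqref{1} is the classical Minkowski problem, which is solvable exactly when $\int_{\Sn}x/K=0$; see \cite{Sch}. The problem of prescribing a curvature function in $\Hn$ in terms of $G$ was formulated by Espinar, G\'alvez and Mira \cite{EGM}. They attach to $\Sigma$ a conformal metric on $\Sn$ whose Schouten tensor has eigenvalues $\lambda_i=\frac12-\frac1{1+\kappa_i}$, and show that the resulting Christoffel problem is the Nirenberg problem. In these terms \eqref{1} reads
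\[
\prod_{i=1}^n\frac{1+2\lambda_i}{1-2\lambda_i}=K(x),\qquad |\lambda_i|<\tfrac12 .
\]

The closest earlier results concern $\sigma_k(\lambda)=K$. For $k=1$, index conditions for solvability appear in \cite{CY}, \cite{CGY} and \cite{ChangLiu}, and estimates near the zero set of a sign-changing $K$ in \cite{ChenLi}. For $k=1$ and $n\ge4$ solutions can blow up at several points \cite{Li}. Chang, Han and Yang \cite{CHY} treated $k=2$ on $\mathbb S^4$. Their theorem was extended to $k\ge n/2$ in \cite{LNW} and \cite{LLL}. These papers use a homogeneous operator and a Kazdan--Warner identity for $\nabla K$, and they do not cover \eqref{1}. Other problems of Minkowski type in $\Hn$ have been solved: with the de Sitter valued normal and barriers \cite{Ge}, for the curvature measure \cite{BC}, and for horospherically convex bodies with even data \cite{LX}. We know of no earlier existence theorem for \eqref{1} with non-constant $K$.

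When $K>1$ is constant, all spheres of the appropriate radius solve \eqref{1}. Our first result says that this is the only way in which compactness fails. As usual, a number that is not attained counts as a regular value.

\begin{theorem}\label{t1}
Let $K_j\to K$ in $C^2(\Sn)$, where $K>0$ and $1$ is a regular value of $K$. Let $\Omega_j$ solve \eqref{1} for $K_j$. Then the diameters of the $\Omega_j$ are bounded. If the $\Omega_j$ do not stay in a compact set, then a subsequence converges to a point $P\in\Sn$ with
\[
K(P)>1,\qquad \nabla K(P)=0,\qquad \Delta K(P)=0,
\]
and lies at Hausdorff distance $o(1)$ from balls of radius $\rho$, where $\coth^n\rho=K(P)$.
\end{theorem}

Let $\mathcal K$ be the open set of positive functions $K\in C^2(\Sn)$ such that
\begin{equation}\label{nd}
\nabla K\ne0\ \text{ on }\{K=1\},\qquad |\nabla K|+|\Delta K|>0\ \text{ on }\{K>1\}.
\end{equation}

\begin{theorem}\label{t2}
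Let $K\in\mathcal K$. Then the solutions of \eqref{1} lie in a fixed compact subset of $\Hn$, and their principal curvatures lie between two positive constants. These bounds are uniform on compact subsets of $\mathcal K$. If $K>1$ everywhere, they are also uniform for the functions
\[
K^{[s]}=2(1-s)+sK,\qquad 0<s\le1 .
\]
\end{theorem}

\begin{remark}
The uniformity as $s\to0$ is the idea that we take from \cite{CHY}, where a similar observation is also credited to Ji \cite{Ji}. If the identity which excludes blow up is linear in $K$ and annihilates constants, then $s$ cancels from it. The degree can then be computed near $s=0$ from a finite dimensional map. For \eqref{1} the flux formula \eqref{flux} below is such an identity. When $K-1$ changes sign, two further arguments are needed. One is a volume estimate near $\{K=1\}$. The other is a deformation that carries the critical values of $K$ across the level $1$.
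\end{remark}

For $K\in\mathcal K$ the zeros of $\nabla K$ in the open set $\{K>1,\ \Delta K<0\}$ form a compact set. Let $I(K)$ be their total index. If they are non-degenerate, $I(K)$ is the sum of $(-1)^{\text{Morse index}}$ over these points.

\begin{theorem}\label{t3}
Let $K\in\mathcal K$ with $\max K>1$. If $I(K)\ne(-1)^n$, then \eqref{1} has a solution. It is of class $C^{3,\alpha}$ for all $\alpha<1$, and it is smooth if $K$ is.
\end{theorem}

For a Morse function on $\mathbb S^2$, the condition says that in $\{K>1\}$ the number of local maxima minus the number of saddles with $\Delta K<0$ is not $1$. It cannot be omitted; see Remark \ref{non}. As in the Nirenberg problem, we do not obtain a condition that is both necessary and sufficient. The proof also gives a counterpart of Moser's theorem \cite{Moser}.

\begin{cor}\label{c1}
Let $K\in C^2(\Sn)$ be positive, with $\max K>1$ and with $1$ as a regular value. Suppose that $K$ is invariant under a subgroup of $O(n+1)$ with no common fixed point on $\Sn$; for instance, $K$ is even. Then \eqref{1} has an invariant solution.
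\end{cor}

We prove \textbf{Theorem 3} first, taking two compactness propositions for granted. Section 3 contains the analysis of drifting solutions and the proofs of \textbf{Theorems 1} and \textbf{2}. The diameter estimate and \textbf{Corollary 1} are left to Section 4.

\section{Proof of Theorem \ref{t3}}

Fix an origin $o$, let $r$ be the distance to $o$, and put $B_\ell=\{r<\ell\}$. Let $\tau_p$ be the hyperbolic translation taking $o$ to $p$. We write $f$ for the Gauss curvature of $\Sigma$.

Fix a non-increasing $C^2$ function $\chi$ which is constant on $(-\infty,-1]$ and equals $(1-t)_+^3$ for $t\ge0$. We shall work with the more general equation
\begin{equation}\label{2}
f=K\circ G+g,\qquad g=\Lambda\chi(r-\ell),\quad \Lambda\ge0,\ \ell\ge2 .
\end{equation}
Note that $g\le|\nabla g|$ outside $B_\ell$. A sequence of solutions $\Omega_j$ of \eqref{2}, with data $K_j,\Lambda_j,\ell_j$, is called \emph{admissible} if $K_j\to K_\infty>0$ in $C^2$ and one of the following holds:
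\begin{itemize}
\item[(I)] $\ell_j$ is constant;
\item[(II)] $\ell_j\to\infty$ and $\Omega_j\cap B_{\ell_j}=\emptyset$.
\end{itemize}
No bound on $\Lambda_j$ is required.

\begin{proposition}\label{p1}
An admissible sequence has bounded diameters if it has bounded volumes, or if $1$ is a regular value of $K_\infty$.
\end{proposition}

\begin{proposition}\label{p2}
Let $\Omega_j$ be an admissible sequence with bounded diameters which converges to $P\in\Sn$. Suppose that $K_j=c_j+s_jk_j$, where the $c_j$ are constants, $0<s_j\le1$, and $k_j\to k$ in $C^2$. In case \textup{(II)} suppose also that $s_j=1$ and $\inf\vol\Omega_j>0$. Then $K_\infty(P)=\coth^n\rho$ for some $\rho>0$, and a subsequence lies at Hausdorff distance $o(1)$ from balls of radius $\rho$. Moreover $\nabla k(P)=0$ and $\Delta k(P)\le0$, with equality in case \textup{(I)}.
\end{proposition}

We also need a known formula, which goes back to Reilly \cite{Re}. Let $T$ be the Newton tensor of $\Sigma$ with eigenvalues $f/\kappa_i$.

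\begin{proposition}\label{p3}
On a $C^3$ ovaloid, every $C^1$ vector field $Y$ of $\Hn$ satisfies
\begin{equation}\label{newton}
n\int_\Sigma f\la Y,N\ra\,dA=\int_\Sigma T^{ik}\la\nabla_{e_i}Y,e_k\ra\,dA .
\end{equation}
If $Y$ is a Killing field and $c$ is a constant, then
\begin{equation}\label{flux}
\int_\Sigma(f-c)\la Y,N\ra\,dA=0 .
\end{equation}
\end{proposition}

Indeed, $T$ is divergence free by the Codazzi equation, so \eqref{newton} follows by integrating $\operatorname{div}_\Sigma(TY^\top)$. For a Killing field the right side vanishes, and so does $\int_\Sigma\la Y,N\ra=\int_\Omega\operatorname{div}Y$.

\medskip
\noindent\emph{Definition of the degree.}
In the Klein model, $\Omega$ is a Euclidean convex body in the unit ball $\mathbb B$. Let $h(\nu)$ be its support function, so that $\xi=h\nu+\nabla h$ is the point with Euclidean normal $\nu$. In the hyperboloid model this point and its normal are $(1,\xi)/\sqrt{1-|\xi|^2}$ and $(h,\nu)/\sqrt{1-h^2}$. Computing the two fundamental forms gives
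\begin{equation}\label{klein}
\det(\nabla^2h+hI)=\frac1f\Big(\frac{1-|\xi|^2}{1-h^2}\Big)^{\frac{n+2}2},
\qquad
f\,dA=\frac{(1-|\xi|^2)^{1/2}}{(1-h^2)^{(n+1)/2}}\,d\nu .
\end{equation}
The number $|h|$ is the hyperbolic tangent of the distance from the center of the model to the tangent hyperplane. Hence, if all tangent hyperplanes along a set $S\subset\Sigma$ pass within distance $D$ of one point, then
\begin{equation}\label{total}
\int_Sf\,dA\le|\Sn|\cosh^{n+1}D .
\end{equation}

We use the solution of the Euclidean Minkowski problem in the following form; see \cite{Sch} and \cite{C1,C2,C3}.
\begin{itemize}
\item[(M)] Let $0<\alpha<1$ and $0<\psi\in C^\alpha(\Sn)$ with $\int\psi\nu\,d\nu=0$. There is a unique support function $h$ with $\det(\nabla^2h+hI)=\psi$ and $\int h\nu\,d\nu=0$. It is bounded in $C^{2,\alpha}$ in terms of $\|\log\psi\|_{C^\alpha}$. It is bounded in $C^{1,\beta}$, for some $\beta>0$, in terms of $\sup|\log\psi|$.
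\end{itemize}
The normalization says that the Steiner point, which lies in the body, is the origin.

Fix $\alpha$, and let $\mathcal O$ be the set of $h\in C^{1,\alpha}(\Sn)$ with $\int h\nu=0$ and $h^2+|\nabla h|^2<1$. No convexity is imposed. For $h\in\mathcal O$, let $G_h(\nu)$ be the endpoint of the ray that leaves $\xi$ perpendicularly to the hyperplane $\xi+\nu^\perp$, on the side of $\nu$. For $p\in\mathbb B$ put
\[
\psi=\frac{1}{K(\tau_pG_h)+g(\tau_p\xi)}\Big(\frac{1-|\xi|^2}{1-h^2}\Big)^{\frac{n+2}2}.
\]
Let $a(h,p)\in\mathbb R^{n+1}$ be the unique minimum point of $a\mapsto\int\psi e^{a\cdot\nu}d\nu$; such an exponential correction is used in \cite{STW}. Then (M) applies to $\psi e^{a\cdot\nu}$. Call its solution $\mathcal M(h,p)$, and set
\[
\Psi(h,p)=\big(h-\mathcal M(h,p),\,a(h,p)\big).
\]
By (M), $\mathcal M$ is continuous and locally compact, jointly with the data $K$ and $\Lambda$.

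If $h=\mathcal M(h,p)$, then $h$ is the support function of an ovaloid $\partial\Omega_h$ with Gauss curvature
\begin{equation}\label{lag}
f=\big(K\circ\tau_p\circ G+g\circ\tau_p\big)e^{-a\cdot\nu}.
\end{equation}
By Schauder theory it is $C^{3,\alpha'}$ for all $\alpha'<1$, and smooth if the data are. So a zero of $\Psi$ gives a solution $\tau_p\Omega_h$ of \eqref{2}, which contains $p$.

Consider zeros whose data range in a compact set and whose solutions stay in a compact subset of $\Hn$. Then $p$ stays in a compact set, $|\xi|$ stays away from $1$, and $\log\psi$ is bounded. By (M), $h$ is bounded in $C^{1,\beta}$, and then in $C^{2,\beta}$. Such zeros therefore form a relatively compact subset of $\mathcal O\times\mathbb B$.

If $K$ ranges in a compact subset of $\mathcal K$ and $\ell$ is fixed, then by Propositions \ref{p1} and \ref{p2} all solutions of \eqref{2} stay in a compact set. Hence the Leray--Schauder degree $d(K)$ of $\Psi$ on a neighborhood of its zero set is defined. It does not depend on $g$, and it is constant along paths in $\mathcal K$. Theorem \ref{t3} follows from the formula
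\begin{equation}\label{deg}
d(K)=I(K)-(-1)^n\qquad\text{for }K\in\mathcal K,\ \max K>1 .
\end{equation}

\medskip
\noindent\emph{The case $K>1$.}
Take $g=0$. As in \cite{CY} and \cite{CHY}, consider
\[
\Gamma(p)=\int_{\Sn}K(\tau_px)\,x\,dx .
\]
Let $p$ lie at distance $\log(1/\ep)$ from $o$ in the direction $P$. We check in Section 3 that, uniformly in $P$ as $\ep\to0$,
\begin{equation}\label{gam}
\Gamma-(\Gamma\cdot P)P=C_1\ep\nabla K(P)+O(\mu),\qquad
\Gamma\cdot P=-\mu\big(C_2\Delta K(P)+o(1)\big),
\end{equation}
where $C_1,C_2>0$ and $0<\mu=o(\ep)$. Near the critical points of $K$, the radial components of $\Gamma$ and of $\nabla K-(\Delta K)P$ have the same sign. Elsewhere their tangential components have positive inner product. So on $|p|=t$, for $t$ close to $1$, the two fields are homotopic through non-vanishing fields.

By Morse's formula \cite{Morse}, the degree of such a field is $1$ minus the index of its tangential part on the region where it points inward. The total index of $\nabla K$ is $1+(-1)^n$. Therefore
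\begin{equation}\label{degG}
\deg(\Gamma,\{|p|<t\},0)=I(K)-(-1)^n .
\end{equation}

By Theorem \ref{t2} we can fix $t$ so that, in addition, all zeros of $\Psi$ for all $K^{[s]}$, $0<s\le1$, have $|p|<t$. As $s\to0$ the bodies $\Omega_h$ of these zeros subconverge to balls with Gauss curvature $2$, by Lemma \ref{lim} below. A ball whose Steiner point is $o$ is centered at $o$. Thus $h\to h_0:=2^{-1/n}$ in $C^{1,\alpha}$.

Let $\mathcal N=\{\|h-h_0\|_{C^{1,\alpha}}<\delta,\ |p|<t\}$. Since
\[
\frac{1-|\xi|^2}{1-h^2}=1-\frac{|\nabla h|^2}{1-h^2},
\]
we have $\psi=h_0^n+O(\delta^2+s)$ in $C^\alpha$ on $\overline{\mathcal N}$. The operator $\Delta+n$ is invertible on functions orthogonal to the linear ones. So the inverse function theorem and the uniqueness in (M) give
\begin{equation}\label{contr}
|a|+\|\mathcal M-h_0\|_{C^{2,\alpha}}\le C(\delta^2+s)\quad\text{on }\overline{\mathcal N}.
\end{equation}
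Choose $\delta$ small and then $s$ small. Then $\mathcal N$ contains all zeros, and $\|\mathcal M-h_0\|_{C^{1,\alpha}}<\delta$ on $\overline{\mathcal N}$.

Suppose that $(h,p)\in\partial\mathcal N$ and $h=\mathcal M(h,p)$, so that $|p|=t$. By \eqref{flux} and \eqref{lag}, every Killing field $Y$ satisfies
\[
\int (K^{[s]}\circ\tau_p\circ G)(1-e^{-a\cdot\nu})\la Y,N\ra\,dA
=s\int(K\circ\tau_p\circ G)\la Y,N\ra\,dA .
\]
On a sphere centered at $o$ we have $G=\nu$ and $\la Y,N\ra=Y(o)\cdot\nu$. Letting $Y(o)$ run through a basis, and using \eqref{contr}, we find
\[
(C_3I+o(1))\,a=s\,(\Gamma(p)+o(1)),
\]
where $C_3>0$ and $o(1)\to0$ as $\delta,s\to0$. Hence $a\cdot\Gamma(p)>0$. We may therefore deform $a$ linearly to $\Gamma(p)$, and then $\mathcal M$ linearly to $h_0$, without creating zeros on $\partial\mathcal N$. So $d(K)=d(K^{[s]})$ equals the degree in \eqref{degG}. This proves \eqref{deg} when $K>1$.

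\begin{remark}\label{non}
For $K=2+x_{n+1}/2$ and small $s>0$, equation \eqref{1} has no solution for $K^{[s]}$. Otherwise, by Theorem \ref{t2}, a sequence of solutions would converge to a ball with some center $p$, and \eqref{flux} divided by $s$ would give $\Gamma(p)=0$. But $\int\tau_px\otimes x\,dx$ is diagonal with positive entries in an orthonormal frame containing the direction of $p$. So $\Gamma(p)\neq0$.
\end{remark}

\noindent\emph{The general case.}
Both sides of \eqref{deg} are locally constant on $\mathcal K$, so we may assume that $K$ is smooth. We first arrange that
\begin{equation}\label{pos}
\Delta K>0\quad\text{at every critical point in }\{K<1\}.
\end{equation}
Choose $\delta$ so that $[1-\delta,1]$ contains no critical value. Every component of $W=\{K\le1-\delta\}$ has non-empty boundary, since $\max K>1$. By cancellation of critical points of extreme index \cite[Theorem 8.1]{Mi}, we can replace $K$ inside $W$ by a Morse function without local maxima, with values in $(0,1-\delta)$, which agrees with $K$ near $\partial W$. At each new critical point the Hessian has a positive eigenvalue. Composing with a local diffeomorphism that stretches this direction makes the Laplacian positive. The segment joining the old and new functions lies in $\mathcal K$, and $I(K)$ is unchanged.

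Now $K+1\in\mathcal K$, $K+1>1$ and $I(K+1)=I(K)$. It remains to show that $d(K)=d(K+1)$. The path $K+c$, $0\le c\le1$, may leave $\mathcal K$, and this is where we use $g$. For $V>0$, call a solution of \eqref{2} for $K+c$ \emph{$V$-large} if either
\[
\vol\Omega=V\ \text{ and }\ 0\le c\le1,\qquad\text{or}\qquad \vol\Omega\ge V\ \text{ and }\ c\in\{0,1\}.
\]

\begin{claim}\label{cl1}
There is $\ell_0$ such that, for each $\ell\ge\ell_0$ and $V>0$, every $V$-large solution is disjoint from $B_\ell$ when $\Lambda$ is large enough.
\end{claim}

\begin{proof}
Choose a closed spherical cap $U$ and $\rho>0$ with $K>\coth^n\rho$ on $U$. Let $\gamma$ be the ray from $o$ to the center of $U$. Choose $t_0$ so that, for $t\ge t_0$, every ray from $\gamma(t)$ making an angle at most $\pi/2$ with $\gamma'(t)$ ends in $U$. Put $\ell_0=t_0+\rho+2$.

No solution contains $B_{\ell_0}$. If one did, we could slide the ball of radius $\rho$ about $\gamma(t)$, starting at $t_0$, until it first touches $\Sigma$. The contact is on the forward closed half of the ball, so $G\in U$ there. At that point $f\le\coth^n\rho<K\circ G$, which contradicts the equation.

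Now fix $\ell\ge\ell_0$, and suppose that $V$-large solutions $\Omega_j$ meet $B_\ell$ while $\Lambda_j\to\infty$. By Proposition \ref{p1}, a subsequence converges to a compact convex set $E$ of volume at least $V$. By \eqref{total}, $\Lambda_j\int_{\Sigma_j}\chi(r-\ell)\,dA$ is bounded. So $\partial E$ has no area in $B_{\ell+1}$, and hence does not meet it. Since $E$ meets $B_{\ell+1}$, it contains this ball. Then $\Omega_j\supset B_\ell$ for large $j$, a contradiction.
\end{proof}

\begin{claim}\label{cl2}
There are $V$ and $\ell_1$ such that, for all $\ell\ge\ell_1$ and all $\Lambda$, no $V$-large solution is disjoint from $B_\ell$.
\end{claim}

\begin{proof}
By case (II) of Proposition \ref{p1}, there is $V$ such that for large $\ell$ and $c\in\{0,1\}$ all solutions disjoint from $B_\ell$ have volume less than $V$. Let $\coth^n\rho_*$ be the least critical value of $K$ above $1$. Enlarge $V$ so that $V>\vol B_{\rho_*}$.

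If the claim fails, there is a sequence of type (II) with volume $V$ and with $c_j\to c$. Its diameters are bounded by Proposition \ref{p1}, so a subsequence converges to a point $P\in\Sn$. By Proposition \ref{p2}, $\nabla K(P)=0$, $\Delta K(P)\le0$, and $V=\vol B_\rho$ with $\coth^n\rho=K(P)+c$. Now \eqref{pos} forces $K(P)>1$. Hence $\rho\le\rho_*$, a contradiction.
\end{proof}

By the two claims we can fix $V$ and $g$ so that there are no $V$-large solutions. The solutions with $\vol\Omega\le V$ and $0\le c\le1$ stay in a compact set, by Propositions \ref{p1} and \ref{p2}, because $\nabla K$ and $\Delta K$ have no common zero. So the zeros $(h,p,c)$ of volume less than $V$ form a compact and relatively open subset of the set of all zeros. It contains every zero with $c=0$ or $c=1$. Homotopy invariance gives $d(K)=d(K+1)$, and \eqref{deg} is proved. \qed

\section{Proof of Proposition \ref{p2} and of Theorems \ref{t1} and \ref{t2}}

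We parametrize $\Sigma$ by $x=G\in\Sn$, as in \cite{EGM}. In the hyperboloid model, the position $X$ and the normal satisfy $X+N=(1,x)/\varphi(x)$. Here $\varphi(x)=-\la X,(1,x)\ra$ is the minimum of $-\la\,\cdot\,,(1,x)\ra$ on $\Omega$. Differentiating once shows that $X=(X_0,\,(X_0-\varphi)x-\nabla\varphi)$ with $2\varphi X_0=1+\varphi^2+|\nabla\varphi|^2$. Differentiating again shows that the numbers $R_i=1/(1+\kappa_i)\in(0,1)$ are the eigenvalues of
\begin{equation}\label{radii}
-\varphi\nabla^2\varphi+\tfrac12\big(1-\varphi^2+|\nabla\varphi|^2\big)I .
\end{equation}
Since $\varphi\ge e^{-r(X)}$, we also have
\begin{equation}\label{area}
dA=\varphi^{-n}R_1\cdots R_n\,dx\le e^{nr}\,dx .
\end{equation}

\begin{lemma}\label{lim}
Let the bodies $\Omega_j$ be bounded by ovaloids with Gauss curvatures $f_j$. Suppose that they converge in the Klein model to a set $E$ which meets $\mathbb B$ and has at most one point on $\Sn$. Suppose that, for some constant $c>0$ and every $D$,
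\[
\int_{\Sigma_j\cap B_D}|f_j-c|\,dA\to0 .
\]
Then either $c>1$ and $E$ is a ball with Gauss curvature $c$, or $c=1$ and $E$ is a horoball.
\end{lemma}

\begin{proof}
Let $\Theta_0$ and $\Theta_n$ be the Euclidean support measures of $E$ that represent spherical image and surface area. They are measures in $(\xi,\nu)$ and depend weakly continuously on the convex set \cite[Section 4.2]{Sch}. By \eqref{klein},
\begin{equation}\label{weak}
\Theta_0=c\,\Big(\frac{1-(\xi\cdot\nu)^2}{1-|\xi|^2}\Big)^{\frac{n+2}2}\Theta_n\quad\text{on }\mathbb B\times\Sn .
\end{equation}
The ideal point, if there is one, carries at most half of $\Theta_0$. So $\Theta_n\ne0$ and $\dim E\ge n$. If $\dim E=n$, the relative interior of $E$ has positive area and null spherical image, contrary to \eqref{weak}. Thus $E$ has interior points.

Inside $\mathbb B$, $\partial E$ is locally the graph of a convex function whose Monge--Amp\`ere measure has density between two positive constants. By \cite{C1}, a contact set of such a function that is not a point has no extreme point in the domain. A face of $E$ that is not a point has at least two extreme points, and one of them lies in $\mathbb B$. So $E$ is strictly convex. By \cite{C3}, $\partial E\cap\mathbb B$ is locally $C^{1,\beta}$. The density is then H\"older continuous, and \cite{C2} and Schauder theory show that $\partial E\cap\mathbb B$ is smooth, with Gauss curvature $c$. If it is compact, it is a sphere by Alexandrov's theorem; see \cite{MR}.

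Otherwise we use reflections as in \cite{dCL}. Place the ideal point at $\infty$ in the upper half-space, and consider the hemispheres of radius $t$ about a point $y\in\mathbb R^n$. The part of $E$ inside a hemisphere is compact, and it is empty for small $t$. By the strong maximum principle and the Hopf lemma, its reflection stays in $E$ as $t$ increases, unless $E$ is symmetric about one of the hemispheres. Such a symmetry would make $y$ an ideal point of $E$. So the inclusion holds for all $y$ and $t$. Letting the hemispheres tend to a vertical hyperplane from either side, we see that $E$ is symmetric about every vertical hyperplane. Hence $E$ is a horoball.
\end{proof}

We apply the lemma as follows. If $q_j\to P\in\Sn$, then $K_j\circ\tau_{q_j}\to K_\infty(P)$ in $L^1(\Sn)$. So \eqref{area}, applied to $\tau_{q_j}^{-1}\Sigma_j$, gives
\begin{equation}\label{L1}
\int_{\Sigma_j\cap\tau_{q_j}B_D}|K_j\circ G-K_\infty(P)|\,dA\to0\quad\text{for every }D .
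\end{equation}

\begin{proof}[Proof of Proposition \ref{p2}]
\emph{The profile.} Put $F_j=\int_{\Omega_j}|\nabla g_j|$. In case (I), $g_j$ vanishes on $\Omega_j$ for large $j$. In case (II), $\Omega_j$ has bounded diameter and inradius bounded below, so the trace inequality holds on it with a uniform constant. In both cases
\begin{equation}\label{trace}
\int_{\Sigma_j}g_j\,dA\le C\int_{\Omega_j}(g_j+|\nabla g_j|)\le CF_j .
\end{equation}
Take $p_j\in\Omega_j$. Let $Y_0$ generate the unit speed translation along the geodesic through $p_j$ and $o$, directed from $p_j$ to $o$. On $\Omega_j$ it is bounded, and $Y_0(r)=-1+o(1)$. Therefore
\begin{equation}\label{force}
\int_{\Sigma_j}g_j\la Y_0,N\ra\,dA=\int_{\Omega_j}Y_0(g_j)=(1+o(1))F_j .
\end{equation}
Now \eqref{flux} and \eqref{L1} give $F_j\to0$. By \eqref{trace} and Lemma \ref{lim}, a subsequence of $\tau_{p_j}^{-1}\Omega_j$ converges to a ball of radius $\rho$, where $\coth^n\rho=K_\infty(P)$. We choose $p_j$ anew so that this ball is centered at $o$, and define $Y_0$ with the new $p_j$.

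\emph{The flux identities.} Let $e_1,\dots,e_n$ be orthonormal vectors at $p_j$ perpendicular to $Y_0$. Let $Y_i$ generate the rotation about $o$ in the plane containing $o$, $p_j$ and $e_i$, scaled so that $Y_i(p_j)=e_i$. Then $Y_i(g_j)=0$, and $\nabla Y_i$ is bounded at $p_j$.

Pull everything back by $\tau_{p_j}$. Let $P_j\to P$ be the direction of $p_j$, and use stereographic coordinates $y$ with $P_j$ at $y=0$. Then $\tau_{p_j}$ acts by $y\mapsto\ep y$, where $\ep=e^{-r(p_j)}$, and
\[
x_i=\frac{2y_i}{1+|y|^2},\qquad x_0:=-x\cdot P_j=\frac{|y|^2-1}{|y|^2+1},\qquad dx=\Big(\frac2{1+|y|^2}\Big)^ndy .
\]
For the limit ball the minimum defining $\varphi(x)$ is attained at only one point. So $X(x)$ and $N(x)$ converge uniformly, and $\varphi\to e^{-\rho}$ in $C^1$. Define $\omega_i$ by $\la Y_i,N\ra\,dA=\omega_i\,dx$. By \eqref{area} and the weak convergence of surface area,
\begin{equation}\label{om}
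|\omega_i|\le C,\qquad \omega_i\rightharpoonup(\sinh^n\rho)\,x_i\ \text{ weakly}^*\text{ in }L^\infty,\qquad 0\le i\le n .
\end{equation}
Write $u(y)=k_j(\ep y)-k_j(0)$. In \eqref{flux} take $c=K_j(P_j)$ and divide by $s_j$. Since either $F_j=0$ or $s_j=1$, we obtain
\begin{equation}\label{kw}
\int u\,\omega_i\,dx=0\quad(1\le i\le n),\qquad \int u\,\omega_0\,dx=-(1+o(1))F_j .
\end{equation}

Put $b=\nabla_yk_j(0)$, $u=\ep\,b\cdot y+q$, and
\[
\mu=\ep^2\int_{|y|\le1/\ep}|y|^2\,dx .
\]
Then $\mu\asymp\ep^2$ for $n\ge3$, and $\mu\asymp\ep^2\log(1/\ep)$ for $n=2$. We have $|q|\le C\min(\ep^2|y|^2,\ep|y|)$, so $\int_{|y|>\delta/\ep}|q|\,dx\le C_\delta\ep^n=o(\mu)$ for each $\delta>0$. The second derivatives of the $k_j$ are equicontinuous. Hence
\begin{equation}\label{tay}
\int|q-Q|\,dx=o(\mu),\qquad Q=\tfrac12\ep^2\,\nabla_y^2k_j(0)(y,y)\,\mathbf 1_{\{|y|\le1/\ep\}} .
\end{equation}

The function $|y|$ is integrable. By \eqref{om}, the matrix $\int y_l\,\omega_i\,dx$, $1\le i,l\le n$, tends to a positive multiple of the identity, and $\int y\,\omega_0\,dx\to0$. The first $n$ equations in \eqref{kw} give
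\begin{equation}\label{grad}
\ep|b|\le C\mu .
\end{equation}
Thus $\nabla k(P)=0$, and the last equation becomes
\begin{equation}\label{last}
\int Q\,\omega_0\,dx+(1+o(1))F_j=o(\mu).
\end{equation}
We claim that
\begin{equation}\label{repl}
\int Q\,\omega_0\,dx=\sinh^n\rho\int Q\,x_0\,dx+o(\mu+F_j).
\end{equation}
By symmetry, $\int Qx_0\,dx=\mu(C_2\Delta k(P)+o(1))$ with $C_2>0$. For $n\ge3$ the sign comes from $\int|y|^2x_0\,dx=\int(|y|^2-1)x_0\,dx>0$, and for $n=2$ from $x_0\to1$ as $|y|\to\infty$. So \eqref{last} and \eqref{repl} give $\Delta k(P)\le0$, with equality when $F_j=0$.

For $n\ge3$ the function $|y|^2$ is integrable, and \eqref{repl} follows from \eqref{om}.

\emph{Proof of \eqref{repl} for $n=2$.} Weak convergence is not enough here, and we use an $L^2$ estimate of Cordes type. Put
\[
\sigma=R_1+R_2,\qquad d=|R_1-R_2|,\qquad m=\tfrac14(K_j(P_j)-1).
\]
The constant $m$ has a positive limit. The identity $(1-R_1)(1-R_2)=fR_1R_2$ can be written as
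\[
1-\sigma=m(\sigma^2-d^2)+w,\qquad w=(s_ju+g_j)R_1R_2 .
\]
By \eqref{grad} and the boundedness of $u$, we have $\|u\|_2\le C\ep$. Also $0\le g_jR_1R_2\le1$, and $\int g_jR_1R_2\,dx\le CF_j$ by \eqref{area} and \eqref{trace}. Hence $\|w\|_2\le C(\ep+\sqrt{F_j})$.

Let $\bar\sigma\in(0,1)$ solve $1-\bar\sigma=m\bar\sigma^2$. Then $(\sigma-\bar\sigma)(1+m\sigma+m\bar\sigma)=md^2-w$. Since $d\le\min(\sigma,1)$, there is a fixed $\vartheta<1$ with
\begin{equation}\label{cordes}
|\sigma-\bar\sigma|\le\frac{md^2}{1+md}+|w|\le\min(\vartheta d,\,Cd^2)+|w| .
\end{equation}

Let $\zeta\cdot x$ be the $L^2$ projection of $\varphi$ onto the linear functions. Put $\lambda=(1-\bar\sigma+|\zeta|^2)^{1/2}$ and $v=\varphi-\lambda-\zeta\cdot x$. Then $\zeta\to0$, $\lambda\to e^{-\rho}$, and $v\to0$ in $C^1$. By \eqref{radii}, $\sigma=1-\varphi\Delta\varphi-\varphi^2+|\nabla\varphi|^2$. The same expression for $\lambda+\zeta\cdot x$ equals $\bar\sigma$. Therefore
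\[
\sigma-\bar\sigma=-\lambda(\Delta v+2v)+o(1)\big(|v|+|\nabla v|+|\nabla^2v|\big),\qquad d=(\lambda+o(1))\,d_v,
\]
where $d_v\ge0$ is the difference of the eigenvalues of $\nabla^2v$.

Let $L=\|\Delta v+2v\|_2$. Since $v$ is orthogonal to the kernel of $\Delta+2$, we have $\|v\|_{W^{2,2}}\le CL$. Bochner's formula gives $\int d_v^2=\int\Delta v\,(\Delta v+2v)$, so $\|d_v\|_2\le L+\|v\|_2$. The bound by $\vartheta d$ in \eqref{cordes} now yields
\[
L\le C(\|v\|_2+\|w\|_2),
\]
and in particular $L\to0$. The Green function of $\Delta+2$ is square integrable, so the bound by $Cd^2$ yields
\[
\|v\|_2\le C\|\Delta v+2v\|_1\le CL^2+o(L)+C\|w\|_2 .
\]
Together these give $L\le C\|w\|_2$.

Since $dA=\frac14\varphi^{-2}(\sigma^2-d^2)\,dx$, it follows that $\omega_0-(\sinh^2\rho)x_0$ is the sum of a function tending uniformly to $0$ and a function of $L^2$ norm at most $C(\ep+\sqrt{F_j})$. Finally $\|Q\|_1\le C\mu$, $\|Q\|_2\le C\ep$ and $\ep^2=o(\mu)$. This proves \eqref{repl}.
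\end{proof}

Using \eqref{tay} with $k_j=K$, and with the weights $x_i$ in place of $\omega_i$, gives \eqref{gam}.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Theorem \ref{t1} is the case $g_j=0$, $k_j=K_j$ of Propositions \ref{p1} and \ref{p2}. It shows that solutions stay in a compact set when $K$ ranges in a compact subset of $\mathcal K$.

Now let $K\in\mathcal K$, $K>1$, and $K_j=K^{[s_j]}$ with $s_j\to s\in[0,1]$. Then $K_\infty>1$, so the diameters are bounded by Proposition \ref{p1}. Proposition \ref{p2} with $k_j=K$ shows that no subsequence converges to a point of $\Sn$, even when $s=0$.

Once the solutions lie in a compact set, \eqref{klein} and (M) bound $h$ in $C^{1,\beta}$ and then in $C^{2,\beta}$. Since the determinant in \eqref{klein} is bounded below, the principal curvatures are bounded above and below.
\end{proof}

\section{Proof of the diameter estimate and of Corollary \ref{c1}}

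If $X''$ is the midpoint of a segment $XX'$ of length $t$, then
\[
\cosh r(X)+\cosh r(X')=2\cosh(t/2)\cosh r(X'').
\]
So the diameter $t$ of a convex subset of a shell $\{\ell\le r\le\ell+D\}$ satisfies
\begin{equation}\label{shell}
\cosh(t/2)\le e^D .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p1}]
Suppose that the diameters tend to infinity. We may assume that $\Omega_j$ converges in the Klein model to a set $E$, which must meet $\Sn$. We first show that, along a subsequence,
\begin{equation}\label{level}
\vol\Omega_j\to\infty\qquad\text{and}\qquad E\cap\Sn\subset\{K_\infty=1\}.
\end{equation}

In case (I), let $P\in E\cap\Sn$, and take a hyperplane that cuts off a small cap $U$ around $P$. Let $q_j\in\Omega_j$ maximize the signed distance to this hyperplane, counted as positive on the side of $U$. The maximum tends to infinity, and we may assume that $q_j\to P'\in\overline U$.

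In case (II), $E$ is a convex subset of $\Sn$, so it is a single point $P=P'$. Let $q_j$ maximize $r$ on $\Omega_j$. By \eqref{shell}, $r(q_j)-\ell_j\to\infty$.

In both cases a subsequence of $\tau_{q_j}^{-1}\Omega_j$ converges to a convex subset of a horoball, because the sublevel sets through $q_j$ converge to one. Also $g_j$ vanishes on $\tau_{q_j}B_D$ for each $D$ and large $j$. So \eqref{L1} and Lemma \ref{lim} apply. The limit is not a ball, since the diameters diverge. Hence it is a horoball, $K_\infty(P')=1$, and the volumes diverge. As $U$ is arbitrary, \eqref{level} follows. This settles the case of bounded volumes.

Now assume that $1$ is a regular value of $K_\infty$. We show that \eqref{level} is impossible. Use the upper half-space $\{(y,z):y\in\mathbb R^n,\ z>0\}$ with $o=(0,1)$ and $\infty\notin E$. The $\Omega_j$ then lie in a bounded Euclidean set. We drop the index $j$ and write $V=\vol\Omega$. Derivatives of $K$ are now Euclidean derivatives in $y$; the first two are uniformly bounded on $\mathbb R^n$.

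Let $(\eta,-\theta)$ be the outer Euclidean unit normal of $\Sigma$, and let $Z=-z\partial_z$. Then $\la Z,N\ra=\theta$ and $\operatorname{div}Z=n$, and
\begin{equation}\label{half}
G=y+\frac{z\eta}{1+\theta},\qquad \int_\Sigma\theta\,dA=nV .
\end{equation}

\emph{An exceptional set.} Let $X^*=(y^*,z^*)$ be a highest point of $\Omega$, and let
\[
S=\{\theta\le z/z^*\}\cup\{g>0\}\subset\Sigma .
\]
The body lies under its tangent hyperplane at $X^*$, so $|y-y^*|\le z^*$ on $\Omega$. Where $\theta\le z/z^*$, the tangent hyperplane is vertical or is a hemisphere of radius $z/|\theta|\ge z^*$. For $\theta<0$ this holds because the hemisphere encloses $X^*$. Such a hyperplane contains a point $(y',z^*)$ with $|y'-y|\le z^*$, so it passes within distance $2$ of $X^*$. The set $\Omega\cap\{g>0\}$ has bounded diameter, by (I) or by \eqref{shell}. Since $f$ has a positive lower bound, \eqref{total} gives
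\begin{equation}\label{bad}
\int_S(1+f)\,dA\le C .
\end{equation}

Off $S$ we have $f=K\circ G$, $|G-y|\le z$ and $0<z\le C\theta$. For each $\delta>0$, the parts of $\Sigma$ and $\Omega$ in $\{z\ge\delta\}$ have bounded area and volume. So \eqref{level}, \eqref{half} and \eqref{bad} give
\begin{equation}\label{conc}
\int_{\Sigma\setminus S}\big(|f-1|+z\big)\theta\,dA=o(V),\qquad
\int_\Omega|K(y)-1|=o(V).
\end{equation}
For the same reason, and because $\nabla K_\infty\ne0$ on $\{K_\infty=1\}$, there is $c_0>0$ such that for large $j$
\begin{equation}\label{low}
\int_\Omega|\nabla K(y)|^2\ge c_0V .
\end{equation}

\emph{The Newton tensor is almost isotropic.} Extend $T$ by zero in the normal direction. Let $A$ be its horizontal $n\times n$ block in the orthonormal frame $z\partial_{y_i},z\partial_z$. Then $A\ge0$. The projection of the tangent space to the horizontal space has Jacobian $|\theta|$, and $\det T=f^{n-1}$. Thus
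\[
J:=(\det A)^{1/n}=f^{1-1/n}|\theta|^{2/n}\ge f^{1-1/n}|\theta| .
\]
The symmetric part of $\nabla Z$ is the horizontal identity matrix. So \eqref{newton}, \eqref{bad} and \eqref{conc} give
\[
\frac1n\int_\Sigma\tr A\,dA=\int_\Sigma f\theta\,dA=nV+o(V)=\int_{\Sigma\setminus S}f^{1-1/n}\theta\,dA+o(V).
\]
Pointwise, $\frac1n\tr A\ge J\ge f^{1-1/n}\theta\,\mathbf 1_{\Sigma\setminus S}$. Hence both $\int(\tr A-nJ)\,dA$ and $\int|J-\theta|\,dA$ are $o(V)$.

For each $\delta>0$ there is $C_\delta$ such that all matrices $A\ge0$ satisfy
\[
|A-JI|\le\delta\tr A+C_\delta(\tr A-nJ).
\]
This follows from the compactness of $\{A\ge0,\ \tr A=1\}$ and the equality case of the arithmetic--geometric mean inequality. Consequently
\begin{equation}\label{iso}
\int_\Sigma|A-\theta I|\,dA=o(V).
\end{equation}

\emph{Testing with $\nabla K$.} Let $Y$ be the horizontal field with components $\nabla K(y)$. The symmetric part of its covariant derivative is the horizontal matrix $\nabla^2K(y)$, and $\operatorname{div}Y=\Delta K(y)$. Integration along vertical lines gives $n\int_\Omega\Delta K=\int_\Sigma\theta\,\Delta K\,dA$. So \eqref{newton} and \eqref{iso} yield
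\begin{equation}\label{up}
n\int_\Sigma(f-1)\la Y,N\ra\,dA=\int_\Sigma\tr\big((A-\theta I)\nabla^2K\big)\,dA=o(V).
\end{equation}
We estimate the left side from below by writing
\[
f-1=(K(y)-1)+(K(G)-K(y))+g .
\]

By \eqref{conc} and \eqref{low}, the first term contributes
\[
\int_\Omega\big(|\nabla K|^2+(K-1)\Delta K\big)\ge c_0V-o(V).
\]

For the second term, note that $\la Y,N\ra=\nabla K(y)\cdot\eta/z$. By \eqref{half}, the integrand has absolute value at most $C|\eta|^2/(1+\theta)\le2C$, so $S$ contributes $O(1)$. Off $S$, Taylor's formula gives
\[
(K(G)-K(y))\la Y,N\ra\ge\tfrac12(\nabla K\cdot\eta)^2-Cz|\nabla K\cdot\eta|\ge-Cz^2\ge-Cz\theta .
\]
By \eqref{conc}, the second term contributes at least $-o(V)$.

The third term contributes $O(1)$. In case (I) this follows from \eqref{bad}, since $|Y|$ is bounded on the support of $g$. In case (II), the formula $\cosh r=(1+|y|^2+z^2)/(2z)$ shows that $Y(r)$ is bounded on $\Omega$. So the contribution $\int_\Omega(g\,\Delta K+Y(g))$ has absolute value at most $C\int_\Omega|\nabla g|$. The field $\nabla r/\sinh^nr$ is divergence free, and $\ell\le r\le\ell+1$ on $\Omega\cap\{g>0\}$. Applying the divergence theorem to $g\nabla r/\sinh^nr$, we get
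\[
\int_\Omega|\nabla g|\le C\int_\Sigma g\,dA\le C .
\]

Altogether $\int_\Sigma(f-1)\la Y,N\ra\,dA\ge c_0V-o(V)$, which contradicts \eqref{up}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Fix $p=o$, and restrict $h\mapsto h-\mathcal M(h,o)$ to invariant functions. The vector $a(h,o)$ is invariant, so it vanishes, and $\mathcal M(h,o)$ is invariant by uniqueness. The zeros are therefore invariant solutions of \eqref{2}, and they contain $o$. By Proposition \ref{p1}, they stay in a compact set along any compact family of data for which $1$ is a regular value. The same is true along any compact family of data if we keep only solutions of volume at most $1$.

The degree of the restricted map is thus defined for $K$ and for $K+1$, and does not depend on $g$. With $g=0$, deform $K+1$ linearly to the constant $2$. For this constant the only zero is $h_0$, and it has index $1$ by \eqref{contr}. So the degree for $K+1$ is $1$.

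The proof of Claim \ref{cl1} uses only that $\max K>1$ and that $1$ is a regular value of $K$. Since our solutions meet $B_\ell$, it provides $g$ for which none of them is $1$-large. As at the end of Section 2, the degrees for $K$ and $K+1$ agree. Hence \eqref{1} has an invariant solution.
\end{proof}

\end{document}
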